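\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
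\title[The Woo--Wyser problem]{The Woo--Wyser problem on local complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We determine which $\GL_p\times\GL_q$-orbit closures in the flag variety are
local complete intersections. Woo and Wyser treated the orbits whose clans
have no crossing and posed the general problem. The answer is avoidance of
$51$ explicit patterns, each of length at most eight. We also list the clans
that pass this test and give equations for their orbit closures. The
geometric input is a fixed-point argument showing that the complete
intersection property descends from a clan to all of its patterns. An example
in type~$D_5$ shows that the corresponding statement for Schubert varieties
and root-system patterns is false. No proof uses a computer calculation.
\end{abstract}
\maketitle
\tableofcontents

\setcounter{section}{-1}
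\section{A survey of the geometry behind the problem}

We begin with an informal account of the varieties and of the two halves of
the argument. Later sections give every definition again, so a reader who
knows clans can start at Section~\ref{sec:intro}.

\subsection{Flags and an involution}
Let $\theta$ be a linear involution of $V=\C^n$, with eigenspaces $V_+$ and
$V_-$. Every complete flag has a basis on which $\theta$ acts very simply:
each basis vector is either an eigenvector or is exchanged with another basis
vector. Write a sign for each eigenvector and a repeated label for each
exchanged pair. The resulting word, such as $121{+}2$, is the clan of the
flag. It is a complete invariant for the centralizer of $\theta$.

The closure of an orbit is described by conditions of two kinds. Those of the
first kind bound $\dim(F_i\cap V_\pm)$ from below and are Schubert conditions.
Those of the second kind bound the rank of $\theta:F_i\to V/F_j$ from above.
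The second kind is needed only when two pairs cross, as in $1212$. Without a
crossing the orbit closure is a Richardson variety, and its singularities can
be read from Schubert varieties. With a crossing this reduction is
unavailable.

\subsection{Three model calculations}
A subvariety of a smooth variety is a local complete intersection, or
\emph{lci}, if its ideal is locally generated by as many functions as its
codimension.

\begin{example}[One determinant]
The clan $1{+}{-}1$ imposes $F_2\cap V_+\ne0$ in $\C^4$. Near $V_+$ the plane
$F_2$ is the graph of a $2\times2$ matrix, and the condition says that its
determinant vanishes. The orbit closure is a singular hypersurface, so it is
lci.
\end{example}

\begin{example}[A rectangular matrix]
The clan $1{+}{+}{-}1$ imposes $\dim(F_3\cap V_+)\ge2$, where $\dim V_+=3$ and
$\dim V_-=2$. Near $F_3=V_+$ we obtain the $2\times3$ matrices of rank at most
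one. They have codimension two and need three equations.
\end{example}

\begin{example}[A crossing]
The clan $121{+}2$ has codimension two and imposes $\theta F_1\subset F_3$,
which amounts to two equations. These equations also hold on the
codimension-two locus $F_1\subset V_+$. The orbit closure is therefore only
one component of their zero set, and Lemma~\ref{lem:crossing} shows that it is
not lci.
\end{example}

\subsection{Patterns as fixed loci}
Deleting a sign or a pair from a clan gives a smaller clan. Geometrically, one
scales the deleted basis vectors by a one-parameter group and passes to the
fixed locus. The conormal sheaf of an lci variety is a vector bundle, and
along a connected fixed locus its invariant part has constant rank. This rank
bounds the number of equations of the fixed locus, and it can be computed at a
smooth point. An irreducible fixed locus through a smooth point is thus lci.
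In this way a few small determinantal singularities obstruct the lci property
in all dimensions.

\subsection{What the remaining clans look like}
The small obstructions leave little freedom. In an indecomposable clan that
avoids them, crossings occur only among pairs joining an initial segment to a
final segment. These pairs form a permutation. The orbit closure is then the
degeneracy locus of that permutation for a single square map
$F_k\to V/F_{n-k}$, cut by at most two Schubert divisors. A known theorem on
matrix Schubert varieties supplies the right number of equations.

\section{Introduction}\label{sec:intro}

All varieties are complex. Let $V=V_+\oplus V_-$ with $\dim V_+=p$,
$\dim V_-=q$ and $n=p+q$. Let $\theta$ act on $V_\pm$ by $\pm1$, and put
$K=\GL(V_+)\times\GL(V_-)$.

A \emph{clan} of length $n$ is a partition of the positions $1,\dots,n$ into
pairs, called \emph{arcs}, and singletons, each carrying a \emph{sign}. The
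arcs and signs are the \emph{parts} of the clan. We write a clan as a word
with equal labels at the two ends of each arc. The $K$-orbits $O_\gamma$ on
the flag variety $\Fl(V)$ are indexed by the clans $\gamma$ in which the
number of plus signs minus the number of minus signs is $p-q$
\cite{MO90,Yam97}. Let $Y_\gamma$ be the closure of $O_\gamma$, with its
reduced structure. A \emph{pattern} of $\gamma$ is a clan obtained by deleting
parts, and $\gamma$ \emph{avoids} every clan that is not one of its patterns.
A clan is \emph{noncrossing} if it avoids $1212$.

McGovern characterized smoothness of $Y_\gamma$ by pattern avoidance
\cite{McG09}. Woo and Wyser showed that, for noncrossing $\gamma$, the variety
$Y_\gamma$ is a local complete intersection (lci) exactly when $\gamma$ avoids
$35$ patterns \cite{WW15}. For the other clans they reported computer
experiments and left the following problem open.

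\begin{problem}[Woo--Wyser]\label{prob}
Find a combinatorial criterion, valid for every clan $\gamma$, for $Y_\gamma$
to be lci.
\end{problem}

\subsection{The classification}
The \emph{negative} of a clan is obtained by changing all its signs. Every
clan is uniquely a concatenation of indecomposable clans, its \emph{blocks}.
For $w\in S_k$ with $k\ge1$ and a possibly empty clan $\delta$ of length
$n-2k$, let $\gamma(w,\delta)$ be the clan with the \emph{outer arcs}
\[
 (w(h),\,n+1-h),\qquad 1\le h\le k,
\]
and with $\delta$ in positions $k+1,\dots,n-k$. Define four sets of clans.
\begin{itemize}
\item $\cA$ consists of the seven clans
\[
 121{+}2,\quad121{-}2,\quad1{+}212,\quad1{-}212,\quad
 121332,\quad122313,\quad121323.
\]
\item $\cB$ consists of the clans $1\alpha\beta1$ and their negatives, where
$\alpha$ and $\beta$ are nonempty clans with three parts altogether, $\alpha$
has no minus sign, and $\beta$ has no plus sign. It has $41$ members, listed
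in Section~\ref{sec:minimal}.
\item $\cC$ consists of $12342431$, $12343241$ and $12342341$. These are the
clans $\gamma(w,\varnothing)$ for $w=1342$, $1423$ and $1432$.
\item $\cD$ consists of the following clans, for $m\ge0$, and their negatives:
\[
 {+}^m,\quad {+}{-},\quad {+}{-}{+},\quad 1122,\quad
 {+}1{+}^m1,\quad 1{+}^m1{+},\quad {+}1{+}^m1{+}.
\]
\end{itemize}

\begin{theorem}[Classification]\label{thm:main}
For a clan $\gamma$, the following are equivalent.
\begin{enumerate}
\item[(a)] $Y_\gamma$ is lci.
\item[(b)] $\gamma$ avoids the $51$ clans in $\cA\cup\cB\cup\cC$.
\item[(c)] Every block of $\gamma$ is a sign or has the form
$\gamma(w,\delta)$, where $\delta\in\cD$ and the permutation $w$ avoids
$1342$, $1423$ and $1432$.
\end{enumerate}
\end{theorem}

This solves Problem~\ref{prob}. Proposition~\ref{prop:equations} gives
scheme-theoretic equations for the blocks in~(c), and
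Corollary~\ref{cor:minimal} shows that no pattern in~(b) is redundant. The
theorem concerns the whole variety $Y_\gamma$. We do not determine the non-lci
locus when it is nonempty.

\subsection{Inheritance by patterns}
The implication (a)$\Rightarrow$(b) rests on a statement that does not involve
any list.

\begin{theorem}[Inheritance]\label{thm:inherit}
If $Y_\gamma$ is lci and $\pi$ is a pattern of $\gamma$, then $Y_\pi$ is lci.
\end{theorem}

We prove it by exhibiting $Y_\pi$ or $Y_\pi\times\Gm$, when one part is
deleted, as an open subscheme of a fixed locus in $Y_\gamma$. After that, two
coordinate charts show that none of the $51$ clans is lci.

\subsection{Failure for root-system patterns}
\'Ulfarsson and Woo characterized the lci Schubert varieties of type~A by six
permutation patterns. They posed the problem of extending their theorem to
other groups, pointing to the root-system patterns of \cite{BB03,BP05}
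\cite[Section~1]{UW13}. These patterns do characterize smoothness
\cite{BP05}. For the lci property, however, the analogue of
Theorem~\ref{thm:inherit} fails.

\begin{theorem}[A type D counterexample]\label{thm:D}
In each of the types $D_n$ with $n\ge5$, $E_6$, $E_7$ and $E_8$, there is an
lci Schubert variety $X_w\subset G/B$ such that $w$ has a root-system pattern
of type $A_4$ whose Schubert variety is not lci. Hence no set of root-system
patterns characterizes the lci Schubert varieties of all finite types.
\end{theorem}

\subsection{Relation to earlier work}
The closest result is the noncrossing case in \cite{WW15}, which uses Wyser's
identification of those orbit closures with Richardson varieties
\cite{Wys13}. The $35$ noncrossing members of $\cB$ recover it. Non-lci clans
with crossings already appear in the experiments of \cite{WW15}, so we claim
no novelty for individual small examples. Woo, Wyser and Yong developed a
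general framework of interval patterns for local properties of $Y_\gamma$
\cite{WWY18}. Theorem~\ref{thm:main} shows that finitely many ordinary
patterns suffice for the global lci property. Abe and Billey asked more
broadly which pattern theorems on Schubert varieties have analogues for these
orbit closures \cite{AB16}.

Our main external inputs are Wyser's rank description of $Y_\gamma$
\cite{Wys16} and the classification of complete intersection matrix Schubert
varieties \cite{Hsi13,UW13,GY22}. The interpretation of patterns by torus
fixed points comes from Billey and Braden \cite{BB03}. Separating equations
into invariant and noninvariant ones is familiar from virtual localization
\cite{GP99}. The parabolic orbits in Lemma~\ref{lem:chart} are the sects of
Bingham and Can \cite{BC20}. Can, Precup, Shareshian and U\u{g}urlu identified
the irreducible Hessenberg varieties of $\theta$ with $K$-orbit closures
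\cite{CPSU23}, which corresponds to the case of
Proposition~\ref{prop:equations} in which only rank-zero conditions occur.

Section~\ref{sec:prelim} records the inputs. Section~\ref{sec:inherit} proves
Theorem~\ref{thm:inherit}. Sections~\ref{sec:bad} and~\ref{sec:good} prove
Theorem~\ref{thm:main}. Section~\ref{sec:D} can be read independently.

\section{Rank conditions and matrix Schubert varieties}\label{sec:prelim}

We use two standard facts. The lci property is preserved and reflected by
smooth surjective morphisms. An lci scheme is Cohen--Macaulay, and so it is
reduced as soon as it is generically reduced.

\subsection{Orbits and their closures}
An arc is written $(s,t)$, with left end $s$ and right end $t>s$. A basis
$v_1,\dots,v_n$ of $V$ is \emph{adapted} to $\gamma$ if $\theta v_i=\pm v_i$
when position $i$ has sign $\pm$, and $\theta v_s=v_t$ for every arc $(s,t)$.
The orbit $O_\gamma$ consists of the flags $F_i=\langle v_1,\dots,v_i\rangle$
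of adapted bases, and
\begin{equation}\label{eq:codim}
 \codim Y_\gamma=pq-\sum_{\text{arcs }(s,t)}(t-s)
 +\#\{\text{crossing pairs of arcs}\};
\end{equation}
see \cite{Yam97}.

Let $a^\pm_\gamma(i)$ be the number of parts contained in $[1,i]$ that are
arcs or signs $\pm$. Define $b^\pm_\gamma(i)$ in the same way using $[i+1,n]$.
For $i\le j$, let $r_\gamma(i,j)$ be the number of arcs $(s,t)$ with $s\le i$
and $t>j$. We omit $\gamma$ when it is clear. Counting gives
\begin{equation}\label{eq:identities}
\begin{gathered}
 r(i,i)=i-a^+(i)-a^-(i),\\
 b^-(i)=q-i+a^+(i),\qquad b^+(i)=p-i+a^-(i).
\end{gathered}
\end{equation}

\begin{theorem}[{Wyser \cite[Corollary~1.3]{Wys16}}]\label{thm:wyser}
A flag $F$ lies in $Y_\gamma$ if and only if, for all $i\le j$,
\[
 \dim(F_i\cap V_\pm)\ge a^\pm_\gamma(i)
 \quad\text{and}\quad
 \rank(\theta:F_i\to V/F_j)\le r_\gamma(i,j).
\]
\end{theorem}

Wyser uses the projection $(1+\theta)/2$, which gives the same ranks. The
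statement is set-theoretic. An adapted basis shows that all the inequalities
are equalities on $O_\gamma$.

Replacing $\theta$ by $-\theta$ negates the clan. Passing to annihilators in
$V^*$ reverses it. Neither operation changes the isomorphism class of
$Y_\gamma$.

\begin{lemma}\label{lem:blocks}
If $\gamma$ is the concatenation of $\gamma'$ and $\gamma''$, then $Y_\gamma$
is a locally trivial bundle over a smooth variety with fibre
$Y_{\gamma'}\times Y_{\gamma''}$.
\end{lemma}
\begin{proof}
Let $m$ be the length of $\gamma'$. On $Y_\gamma$ the space $F_m$ is
$\theta$-stable, so it defines a $K$-equivariant map to the homogeneous space
$\Gr(a^+(m),V_+)\times\Gr(a^-(m),V_-)$. The orbit map from $K$ to this space
has local sections, so our map is locally trivial. The flags with $F_m=U$ form
$\Fl(U)\times\Fl(V/U)$. A $\theta$-stable complement of $U$ shows that those in
$O_\gamma$ form $O_{\gamma'}\times O_{\gamma''}$. Now take closures.
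\end{proof}

\subsection{Matrix Schubert varieties}
Represent $w\in S_k$ by the matrix with ones in the entries $(h,w(h))$. The
matrix Schubert variety $M_w$ consists of the $k\times k$ matrices whose
northwest $h\times i$ submatrix has rank at most
\[
 \rho_w(h,i)=\#\{g\le h:w(g)\le i\}
\]
for all $h$ and $i$. The corresponding minors generate a prime ideal $I_w$
whose height is the number $\ell(w)$ of inversions \cite{Ful92}.

Invertible downward row operations and rightward column operations have
finitely many orbits on rectangular matrices, and each orbit contains one
partial permutation matrix $\mu$. The orbit closure $M_\mu$ becomes some $M_w$
after taking a product with an affine space, where $\mu$ is a northwest corner
of the matrix of $w$ \cite[Chapter~15]{MS05}.

\begin{theorem}[{\cite[Corollary~6.3]{UW13},
\cite[Corollary~1.9]{GY22}}]\label{thm:matrix}
The ideal $I_w$ is generated by $\ell(w)$ elements if and only if $w$ avoids
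$1342$, $1423$ and $1432$.
\end{theorem}

Since $I_w$ is homogeneous, the same condition is equivalent to $M_w$ being
lci.

\section{Fixed loci and inheritance}\label{sec:inherit}

\begin{lemma}[Irreducible fixed loci]\label{lem:fixed}
Let $\Gm$ act linearly on $V$, and let $X\subset\Fl(V)$ be an invariant closed
lci subvariety. Let $S$ be a connected open subset of the smooth fixed locus
$\Fl(V)^{\Gm}$. Suppose that the scheme $Z=X\cap S$ is irreducible and
contains a smooth point of $X$. Then $Z$ is reduced and lci.
\end{lemma}
\begin{proof}
Let $\mathcal I$ be the ideal sheaf of $X$. The conormal sheaf
$\mathcal E=\mathcal I/\mathcal I^2$ is an equivariant vector bundle on $X$.
The group acts trivially on $Z$, so $\mathcal E|_Z$ is the direct sum of its
weight subbundles. Since $Z$ is connected, the subbundle of weight zero has a
constant rank $c$.

Let $z\in Z$ be a closed point. On an invariant affine neighbourhood of $z$,
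choose homogeneous elements of $\mathcal I$ whose classes form a basis of the
fibre $\mathcal E(z)$. By Nakayama's lemma they generate $\mathcal I$ near
$z$. Those of nonzero weight vanish on $S$, and exactly $c$ have weight zero.
Thus $Z$ is locally defined in $S$ by $c$ equations.

Now let $z\in Z$ be a smooth point of $X$. Then $\mathcal E(z)$ injects into
$T_z^*\Fl(V)$, and $T_z^*S$ is the weight-zero part of that space. The $c$
equations therefore have independent differentials on $S$ at $z$. So $Z$ is
smooth of codimension $c$ in $S$ at this point. Being irreducible, $Z$ has
codimension $c$ everywhere and is generically reduced. It is therefore lci and
reduced.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inherit}]
It suffices to treat the deletion of a single part $A\subset[1,n]$. Choose a
basis adapted to $\gamma$ and put
\[
 V'=\langle v_i:i\notin A\rangle,\qquad V''=\langle v_i:i\in A\rangle.
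\]
Both spaces are $\theta$-stable. Let $\Gm$ act trivially on $V'$ and by
scalars on $V''$. This is a subgroup of $K$, so it preserves $Y_\gamma$.
Set $i''=\#(A\cap[1,i])$ and $i'=i-i''$. The embedding
\[
 \iota:\Fl(V')\times\Fl(V'')\longrightarrow\Fl(V),\qquad
 \iota(F',F'')_i=F'_{i'}\oplus F''_{i''},
\]
is an isomorphism onto a connected component of the fixed locus.

If $A$ is a sign, let $O''$ be the point $\Fl(V'')$. If $A$ is an arc, let
$O''$ be the complement of the two eigenlines of $\theta$ in
$\Fl(V'')=\PP^1$. Put $S=\iota(\Fl(V')\times O'')$.

For $F=\iota(F',F'')$, each dimension and rank in Theorem~\ref{thm:wyser} is
the sum of a contribution from $F'$ and one from $F''$. When $F''\in O''$, the
latter equals the contribution of the part $A$ to $a_\gamma^\pm(i)$ or
$r_\gamma(i,j)$. After subtracting it, the inequalities for $F$ and $\gamma$
become exactly the inequalities for $F'$ and $\pi$. Hence
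\[
 (Y_\gamma\cap S)_{\mathrm{red}}=\iota(Y_\pi\times O'').
\]
This set is irreducible. It contains the flag of the chosen basis, which lies
in $O_\gamma$ and is thus a smooth point of $Y_\gamma$. By
Lemma~\ref{lem:fixed}, $Y_\pi\times O''$ is lci, and so is $Y_\pi$.
\end{proof}

\section{The forbidden patterns}\label{sec:bad}

\subsection{A matrix Schubert variety attached to a clan}
Let $C$ be the set of positions of plus signs and left ends in $\gamma$. Let
$R$ be the set of positions of minus signs and right ends. Then $|C|=p$ and
$|R|=q$. We index the columns of a $q\times p$ matrix by $C$ in increasing
order and its rows by $R$ in \emph{decreasing} order. The entries $(t,s)$ with
$s<t$ then form a Young diagram in the northwest corner.

\begin{lemma}\label{lem:chart}
There is a $q\times p$ partial permutation matrix $\mu$ with the following
properties.
\begin{enumerate}
\item For $s\in C$ and $t\in R$ with $s<t$, one has $\mu_{ts}=1$ if and only
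if $(s,t)$ is an arc of $\gamma$.
\item If $Y_\gamma$ is lci, then so is $M_\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a basis $e_1,\dots,e_n$ with $e_s\in V_+$ for $s\in C$ and $e_t\in V_-$
for $t\in R$, and let $E$ be its flag. Regard $H=\Hom(V_+,V_-)$ as a space of
endomorphisms of $V$ that vanish on $V_-$. The stabilizer of $V_-$ in $\GL(V)$
is $Q=K\ltimes(1+H)$, and its orbit through $E$ is
\[
 \Sigma=\{F:\dim(F_i\cap V_-)=a^-(i)\text{ for all }i\}.
\]
By Theorem~\ref{thm:wyser}, $Y_\gamma\cap\Sigma$ is open in $Y_\gamma$, and it
contains $O_\gamma$.

The orbit map $K\times H\to\Sigma$, $(g,x)\mapsto g(1+x)E$, is smooth and
surjective. Its fibres are irreducible, because an intersection of two
parabolic subgroups is connected. The inverse image of $Y_\gamma\cap\Sigma$ is
therefore integral, and it is lci if $Y_\gamma$ is. This inverse image equals
$K\times W$, where
\[
 W=\{x\in H:(1+x)E\in Y_\gamma\}.
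\]
The stabilizer of $E$ in $K$ preserves $W$ under conjugation, and it acts by
downward row operations and rightward column operations. As $W$ is closed and
irreducible, $W=M_\mu$ for some $\mu$. This proves~(2).

We have $(1+x)^{-1}\theta(1+x)=\theta-2x$. For $F=(1+x)E$ and $i\le j$, the
rank of $\theta:F_i\to V/F_j$ is thus the rank of the submatrix of $x$ with
rows $t>j$ and columns $s\le i$. A general point of $W$ gives a flag in
$O_\gamma$ and has the same northwest ranks as $\mu$. So this submatrix of
$\mu$ contains exactly $r(i,j)$ ones. For $s<t$ we obtain
\[
 \mu_{ts}=r(s,t-1)-r(s-1,t-1)-r(s,t)+r(s-1,t),
\]
which proves~(1).
\end{proof}

\begin{lemma}\label{lem:BC}
If $\gamma\in\cB\cup\cC$, then $Y_\gamma$ is not lci.
\end{lemma}
\begin{proof}
For $\gamma=\gamma(w,\varnothing)$, every element of $C$ precedes every
element of $R$. Hence $\mu=w$, and Theorem~\ref{thm:matrix} settles $\cC$.

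For $\cB$ we may assume, after negation and reversal, that
$\gamma=1\alpha\beta1$, where $\alpha$ has two parts and no minus sign and
$\beta$ has one part and no plus sign. The first three columns of $\mu$ come
from position $1$ and the two parts of $\alpha$. The first two rows come from
position $n$ and from $\beta$. By Lemma~\ref{lem:chart}(1), the northwest
corner of $\mu$ is
\[
 \begin{pmatrix}1&0&0\\0&0&0\end{pmatrix}.
\]
A permutation $w$ extending $\mu$ has $w(1)=1$ and $w(2)\ge4$, and takes the
values $2$ and $3$ later. It contains $1423$ or $1432$, so $M_\mu$ is not lci.
\end{proof}

\subsection{Crossings with three parts}

\begin{lemma}\label{lem:crossing}
If $\gamma\in\cA$, then $Y_\gamma$ is not lci.
\end{lemma}
\begin{proof}
By negation and reversal it suffices to treat $121{+}2$, $121332$ and
$121323$. By \eqref{eq:codim}, their codimensions are $2$, $3$ and $4$.

Choose a basis with $e_1,e_4,e_5\in V_+$ and $e_2,e_3,e_6\in V_-$. When $n=5$,
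omit $e_6$ and every term that involves it. The flag $E$ of this basis is
$\theta$-stable, and
\[
 (\dim E_i\cap V_+)_{i\le5}=(1,1,1,2,3),\qquad
 (\dim E_i\cap V_-)_{i\le5}=(0,1,2,2,2).
\]
For $121{+}2$ we have $a^+=(0,0,1,2,3)$ and $a^-=(0,0,1,1,2)$. For the other
two clans we have $a^\pm=(0,0,1,1,2,3)$. Thus $E\in Y_\gamma$ in each case, by
Theorem~\ref{thm:wyser}.

On the big cell $U$ centred at $E$, write $F_3=\langle f_1,f_2,f_3\rangle$
with
\[
 f_i=e_i+u_i+c_ie_6,\quad u_i\in\langle e_4,e_5\rangle,\qquad
 F_1=\langle f_1+x_2f_2+x_3f_3\rangle.
\]
When $n=6$, identify $V/F_3$ with $\langle e_4,e_5,e_6\rangle$ and write
$F_5/F_3$ as the kernel of the covector $(y_4,y_5,1)$. The entries of the
$u_i$ and the functions $c_i,x_i,y_i$ are part of a coordinate system on the
affine space $U$. Let $N$ be the $2\times2$ matrix with columns $u_2,u_3$, and
put $x=(x_2,x_3)^{\mathsf t}$ and $y=(y_4,y_5)$. Modulo $F_3$ we have
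$\theta f_1=-2c_1e_6$ and $\theta f_i=2u_i$ for $i=2,3$. Consequently
\begin{align*}
 F_3\cap V_-\ne0&\iff\det N=0,\\
 \theta F_1\subset F_3&\iff c_1=0\text{ and }Nx=0,\\
 \theta F_3\subset F_5&\iff c_1=0\text{ and }yN=0\qquad(n=6).
\end{align*}
The first two conditions hold on all three orbit closures. The third holds on
$Y_{121323}$. Consider the array of independent coordinates
\[
 \begin{pmatrix}
 N_{11}&N_{12}&y_5\\ N_{21}&N_{22}&-y_4\\ x_3&-x_2&
 \end{pmatrix}.
\]
The equations $\det N=0$ and $Nx=0$ say that its left $3\times2$ block has
rank at most one. Up to affine factors they define $M_{1342}$, of codimension
two. The additional equations $yN=0$ say that the upper $2\times3$ block also
has rank at most one. Together they define $M_{1432}$, of codimension three.

Including $c_1=0$ when $n=6$, we have found irreducible closed subsets of $U$
of codimensions $2$, $3$ and $4$ that contain the respective nonempty sets
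$Y_\gamma\cap U$. The dimensions agree, so the containments are equalities.
Neither $M_{1342}$ nor $M_{1432}$ is lci, by Theorem~\ref{thm:matrix}.
\end{proof}

\section{The complete intersections}\label{sec:good}

\subsection{Crossings lie on the outside}

\begin{lemma}\label{lem:outer}
An indecomposable clan of length $n\ge2$ that avoids $\cA$ has the form
$\gamma(w,\delta)$.
\end{lemma}
\begin{proof}
Let $(s,t)$ and $(s',t')$ be arcs with $s<s'<t<t'$. A sign between $t$ and
$t'$ would give $121{\pm}2$. A left end there would give $121332$ or $121323$.
So all positions in $[t,t']$ are right ends. By reversal, all positions in
$[s,s']$ are left ends.

Position $1$ is a left end. Let $\Gamma$ be the connected component of its arc
in the graph whose edges join crossing arcs. Let $k$ be the largest left end
in $\Gamma$, and let $t_0$ and $t_1$ be its smallest and largest right ends.
By the first paragraph, $[1,k]$ consists of left ends and $[t_0,t_1]$ consists
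of right ends. In particular $k<t_0$.

An arc $(s,t)$ outside $\Gamma$ crosses no arc of $\Gamma$. If $s\le k$, it
lies inside the arc starting at $1$ and encloses the arc starting at $k$.
Hence $t\in[t_0,t_1]$. If $t\in[t_0,t_1]$, it encloses the arc ending at
$t_0$. Hence $s\le k$. The arcs therefore match $[1,k]$ with $[t_0,t_1]$.
Finally, an arc that starts between $k$ and $t_0$ lies inside the arc starting
at $1$. So no arc leaves $[1,t_1]$, and indecomposability gives $t_1=n$.
\end{proof}

\subsection{The inner clan}
Consider the following condition on a clan:
\begin{equation}\label{eq:almost}
\begin{aligned}
 a^+(i)&=\max(0,i-q)\quad(i\ne q),&\qquad \epsilon_+&:=a^+(q)\le1,\\
 a^-(i)&=\max(0,i-p)\quad(i\ne p),& \epsilon_-&:=a^-(p)\le1.
\end{aligned}
\end{equation}
The two maxima are the values attained by a general flag. Call a clan a
\emph{core} if it is noncrossing and is empty, a single sign, or decomposable.
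Every member of $\cD$ is a core.

\begin{lemma}\label{lem:structure}
Let $\gamma$ be an indecomposable clan of length $n\ge2$ that avoids
$\cA\cup\cB$. Then $\gamma=\gamma(w,\delta)$ for a core $\delta$, and $\gamma$
satisfies \eqref{eq:almost}.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:outer}, write $\gamma=\gamma(w,\delta)$ with $w\in S_k$ and
$k$ as large as possible. If $\delta$ were indecomposable of length at least
two, the same lemma applied to $\delta$ would increase $k$. So $\delta$ is
empty, a sign, or decomposable. Suppose that it has a crossing. The two
crossing arcs lie in one block of $\delta$. Together with a part of another
block and an outer arc, they form a pattern in $\cB$. Hence $\delta$ is a
core.

Fix $i$. If $a^+(i)=0$ or $b^-(i)=0$, then $a^+(i)=\max(0,i-q)$ by
\eqref{eq:identities}. Suppose that both numbers are positive. Every part
counted by $a^+(i)$ lies entirely to the left of every part counted by
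$b^-(i)$. No part lies entirely to one side of an outer arc, so all these
parts belong to $\delta$. If there were three or more, we could choose three
of them, at least one on each side, and add an outer arc to obtain a pattern
in $\cB$. Thus $a^+(i)=b^-(i)=1$, and \eqref{eq:identities} gives $i=q$. This
proves the first line of \eqref{eq:almost}. Negation gives the second.
\end{proof}

\begin{lemma}\label{lem:cores}
Let $\delta$ be a core. Then $\gamma(w,\delta)$ satisfies \eqref{eq:almost} if
and only if $\delta\in\cD$.
\end{lemma}
\begin{proof}
At a left end, a plus sign, a minus sign and a right end, the pair $(a^+,a^-)$
increases by $(0,0)$, $(1,0)$, $(0,1)$ and $(1,1)$, respectively. These
functions do not depend on $w$, so take $w$ to be the identity. The clan is
then noncrossing and is determined by $a^\pm$. We recover $\delta$ by
repeatedly removing an arc that joins the first and last positions.

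By negation assume $d=p-q\ge0$. If \eqref{eq:almost} holds with
$\epsilon_+=\epsilon_-=0$, the clan has $q$ left ends, then $d$ plus signs,
then $q$ right ends. Setting $\epsilon_+=1$ moves one increase of $a^+$ from
position $q+1$ to position $q$. Setting $\epsilon_-=1$ moves one increase of
$a^-$ from position $p+1$ to position $p$. The resulting cores are as follows.
\[
\begin{array}{cccc}
\toprule
(\epsilon_+,\epsilon_-)&d=0&d=1&d\ge2\\
\midrule
(0,0)&\varnothing&{+}&{+}^d\\
(1,0)&{+}{-}&{+}11&{+}1{+}^{d-1}1\\
(0,1)&{-}{+}&11{+}&1{+}^{d-1}1{+}\\
(1,1)&1122&{+}{-}{+}&{+}1{+}^{d-2}1{+}\\
\bottomrule
\end{array}
\]
As $q$ varies, each entry occurs with every number $k\ge1$ of outer arcs. The
entries and their negatives make up $\cD$.
\end{proof}

\subsection{The equations}
For $p,q\ge1$, let $D_+$ and $D_-$ be the zero schemes of the determinants of
\[
 F_q\longrightarrow V/V_+\qquad\text{and}\qquad F_p\longrightarrow V/V_-.
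\]
They are Schubert divisors for two opposite flags. Their scheme-theoretic
intersection, when nonempty, is therefore a Richardson variety, which is
integral of codimension two \cite[Sections~1.3 and~4.1]{Bri05}.

For $w\in S_k$ with $2k\le n$, let $\Omega_w\subset\Fl(V)$ be the subscheme
defined by the minors expressing
\[
 \rank(\theta:F_i\to V/F_{n-h})\le\rho_w(h,i),\qquad1\le h,i\le k.
\]
In local frames compatible with the two flags, $\theta:F_k\to V/F_{n-k}$ is a
$k\times k$ matrix of functions. Locally $\Omega_w$ is the inverse image of
$M_w$ under this matrix.

\begin{proposition}\label{prop:equations}
Let $\gamma=\gamma(w,\delta)$, where $\delta\in\cD$ and $w\in S_k$ avoids
$1342$, $1423$ and $1432$. Let $Z_0$ be the intersection of those $D_\pm$ for
which $\epsilon_\pm=1$, with $Z_0=\Fl(V)$ if there are none. Then
\[
 Y_\gamma=Z_0\cap\Omega_w
\]
as schemes, and $Y_\gamma$ is lci of codimension
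$\epsilon_++\epsilon_-+\ell(w)$.
\end{proposition}
\begin{proof}
Put $Z=Z_0\cap\Omega_w$. By Lemma~\ref{lem:cores}, $\gamma$ satisfies
\eqref{eq:almost}.

\smallskip\noindent\emph{The underlying set.}
For $h,i\le k$ we have $r_\gamma(i,n-h)=\rho_w(h,i)$, so $Y_\gamma\subset Z$.
Conversely, let $F\in Z$ have clan $\tau$. Condition \eqref{eq:almost} and the
definition of $Z_0$ give $a_\tau^\pm\ge a_\gamma^\pm$. By
\eqref{eq:identities}, $r_\tau(m,m)\le r_\gamma(m,m)$ for every $m$. To apply
Theorem~\ref{thm:wyser} we must prove $r_\tau(i,j)\le r_\gamma(i,j)$ for all
$i\le j$. When $i\le k$ and $j\ge n-k$, this follows from $F\in\Omega_w$.

Suppose instead that $i>k$ or $j<n-k$. We claim that
$r_\gamma(i,j)=r_\gamma(m,m)$ for some $m\in[i,j]$. In this range neither side
depends on $w$, so we may take $w$ to be the identity, and $\gamma$ is then
noncrossing. Let $m$ be the largest $t\in(i,j]$ for which there is an arc
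$(s,t)$ with $s\le i$, and let $m=i$ if there is no such $t$. Consider an arc
$(s,t)$ with $s\le m<t$. If $s>i$, it would cross the arc ending at $m$. Thus
$s\le i$, and the choice of $m$ forces $t>j$. This proves the claim. Hence
\[
 r_\tau(i,j)\le r_\tau(m,m)\le r_\gamma(m,m)=r_\gamma(i,j),
\]
and $Z_{\mathrm{red}}=Y_\gamma$.

\smallskip\noindent\emph{Codimension and generic reducedness.}
The scheme $Z_0$ is integral of codimension $\epsilon_++\epsilon_-$. Let
$U\subset Z_0$ be the open set on which $\theta:F_k\to V/F_{n-k}$ is an
isomorphism. It contains $O_\gamma$. Since $k\le\min(p,q)$, the definition of
$U$ does not involve $F_1,\dots,F_{k-1}$. Forgetting these spaces presents $U$
as the bundle of complete flags in $F_k$ over an integral variety $U'$.

On $U'$ the kernels of $\theta:F_k\to V/F_{n-h}$, for $0\le h\le k$, form a
complete flag of subbundles of $F_k$. Trivialize this flag locally. Then
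$\Omega_w\cap U$ is locally the product of $U'$ with the subscheme of
$\Fl(\C^k)$ defined by the rank conditions of $w$. That subscheme is a reduced
Schubert variety of codimension $\ell(w)$, since $I_w$ is prime of that
height. So $Z$ is generically reduced and has codimension
$\epsilon_++\epsilon_-+\ell(w)$.

\smallskip\noindent\emph{The number of equations.}
By Theorem~\ref{thm:matrix}, $\Omega_w$ is locally defined by $\ell(w)$
functions. Thus $Z$ is locally defined by as many functions as its
codimension. It is lci, hence reduced, hence equal to $Y_\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:inherit} and Lemmas~\ref{lem:BC} and~\ref{lem:crossing} give
(a)$\Rightarrow$(b).

Assume (b). Every block is a pattern of $\gamma$, so it avoids the same clans.
By Lemmas~\ref{lem:structure} and~\ref{lem:cores}, a block other than a sign
is $\gamma(w,\delta)$ with $\delta\in\cD$. If $u$ is a permutation pattern of
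$w$, then $\gamma(u,\varnothing)$ is a pattern of this block. Avoidance of
$\cC$ now gives~(c).

Finally, Proposition~\ref{prop:equations} and Lemma~\ref{lem:blocks} give
(c)$\Rightarrow$(a).
\end{proof}

\section{The minimal obstructions}\label{sec:minimal}

Up to negation and reversal, a member $1\alpha\beta1$ of $\cB$ has $\alpha$
equal to a plus sign or an arc, and $\beta$ equal to one of the seven clans
with two parts and no plus sign. These fourteen choices fall into thirteen
symmetry classes. The table gives a representative and the size of each class.
\[
\begin{array}{lc@{\qquad}lc@{\qquad}lc}
\toprule
1{+}{+}{-}1&4&1{+}22331&4&12233441&1\\
1{+}{+}221&4&122{+}331&2&12234431&2\\
1{+}{-}221&4&12{+}2331&4&12234341&2\\
1{+}22{-}1&2&1{+}23321&4&&\\
1{+}2{-}21&4&1{+}23231&4&&\\
\bottomrule
\end{array}
\]
The sizes add up to $41$. The classes of $1{+}23231$ and $12234341$ account
for the six members with a crossing.

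\begin{corollary}\label{cor:minimal}
The $51$ clans in $\cA\cup\cB\cup\cC$ are exactly the non-lci clans that are
minimal under pattern containment. In particular, $Y_\gamma$ is lci if and
only if $Y_\pi$ is lci for every pattern $\pi$ of $\gamma$ with at most four
parts.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main}, it suffices to check that no listed clan is a
proper pattern of another. Members of $\cA$ have three parts, and members of
$\cB\cup\cC$ have four. In a member of $\cB\cup\cC$, two crossing arcs have
only left ends between their left ends and only right ends between their right
ends. This property passes to patterns, and it fails for every member of
$\cA$.
\end{proof}

\section{A counterexample in type D}\label{sec:D}

Let $\Phi$ be a finite root system with positive roots $\Phi^+$. For $w$ in
its Weyl group, put $X_w=\overline{BwB/B}$ and
$\Inv(w)=\{\beta\in\Phi^+:w\beta<0\}$. Let $\Phi'$ be the intersection of
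$\Phi$ with a linear subspace, with positive roots $\Phi'\cap\Phi^+$. The
\emph{root-system pattern} of $w$ at $\Phi'$ is the element of the Weyl group
of $\Phi'$ whose inversion set is $\Inv(w)\cap\Phi'$ \cite{BP05}.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Each of the stated types has a standard parabolic subgroup of type $D_5$. An
element of that subgroup has the same inversion set and the same Schubert
variety in the larger group. So we may work in type $D_5$, with simple roots
$\alpha_i=e_i-e_{i+1}$ for $i\le4$ and $\alpha_5=e_4+e_5$. Put $v=s_3s_5$ and
$w=w_0v$, where $w_0$ is the longest element.

\smallskip\noindent\emph{The variety $X_w$ is lci.}
Let $P$ be the maximal parabolic subgroup that omits $\alpha_5$, so that $G/P$
is the minuscule spinor variety. The element $v$ is minimal in its coset.
Hence $X_w$ is a translate of the inverse image of the codimension-two
Schubert variety $X^v=\overline{B^-vP/P}$. In a minuscule flag variety the
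ideal of $X^v$ is generated by the Pl\"ucker coordinates $p_u$ with
$u\not\ge v$, where $u$ runs through the minimal coset representatives
\cite{Ram87}. The representatives of length at most two are $1$, $s_5$ and
$v$, and every longer one has a reduced word ending in $s_3s_5$. Thus $X^v$ is
defined by two equations, and $X_w$ is lci.

\smallskip\noindent\emph{A pattern that is not lci.}
We have
\[
 \Phi^+\setminus\Inv(w)=\Inv(v)=\{e_4+e_5,\ e_3+e_5\}.
\]
Put $(x_1,\dots,x_5)=(e_1,e_3,e_4,-e_5,-e_2)$. The roots whose coordinates in
this basis sum to zero are the $x_i-x_j$. They form a subsystem $\Phi'$ of
type $A_4$, and $x_i-x_j$ is positive exactly when $i<j$. The two roots in the
display are $x_3-x_4$ and $x_2-x_4$. The pattern of $w$ at $\Phi'$ is
therefore the permutation in $S_5$ whose only noninversions are the pairs of
positions $(2,4)$ and $(3,4)$. This permutation is $53241$, and $X_{53241}$ is
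not lci \cite[Theorem~1.1]{UW13}.

Containment of root-system patterns is transitive. Any class defined by
avoiding such patterns is thus closed under taking patterns, and the class of
lci Schubert varieties is not.
\end{proof}

\end{document}
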